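\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem*{utheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{{\sf k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\lin}{{\rm lin}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{Flat extensions of Artinian local rings\\ and Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
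\maketitle

\begin{abstract}
A.~Iarrobino, P.~Macias Marques and C.~McDaniel showed that the generic linear Jordan type of a graded free extension $C$, with base $A$ and fiber $B$, dominates that of $A\otimes B$. Their proof deforms $A\otimes B$ to $C$. We prove the inequality for all flat extensions of Artinian local rings with infinite residue field, with no grading and no ground field, and in a form that remains true without flatness (Theorem~\ref{main}). The deformation does not survive in this generality. Over an algebraically closed field, all free extensions of a local Artinian algebra $A$ are deformations of the corresponding tensor products if and only if $A$ can be positively graded (Theorem~\ref{deform}).\par
We also characterize equality when base and fiber have strong Lefschetz Jordan type and symmetric unimodal Hilbert functions. In characteristic zero we show that every graded Gorenstein algebra that is not strong Lefschetz is the base of a graded extension for which the inequality is strict.
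\end{abstract}

\section{Introduction}
Let $(R,\m,\kappa)$ be an Artinian local ring. An element $x\in\m$ determines a partition $P_x$ of the length of $R$, its Jordan type, whose conjugate $P_x^\vee$ lists the lengths of the modules $x^iR/x^{i+1}R$. When $R$ is a $\kappa$-algebra, the parts of $P_x$ are the sizes of the Jordan blocks of $x$. If $\kappa$ is infinite, one of the partitions $P_x$ dominates all the others, and we call it the generic Jordan type $P_R$. The ring has strong Lefschetz Jordan type (SLJT) if $P_R=H(R)^\vee$, where the Hilbert function $H(R)$ lists the lengths of the modules $\m^i/\m^{i+1}$.

By a local $\F$-algebra we mean an Artinian one with residue field $\F$. A graded algebra is a local $\F$-algebra $A=\bigoplus_{i\ge0}A_i$ with $A_0=\F$, which need not be generated by $A_1$. We write $P^\lin_A$ for the Jordan type of a general element of $A_1$. The algebra is strong Lefschetz (SL) if $P_A^\lin$ is conjugate to the partition formed by the numbers $\dim A_i$.

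The fiber of a local homomorphism $A\to C$ is $B=C/\m_AC$. Suppose that $A\to C$ is a map of graded algebras and that $C$ is free over $A$. T.~Harima and J.~Watanabe proved in characteristic zero that if $A$ and $B$ are SL with symmetric Hilbert functions, then so is $C$ \cite[Theorem 6.1]{HW1}. A.~Iarrobino, P.~Macias Marques and C.~McDaniel generalized this to the inequality
\begin{equation}\label{old}
P^\lin_C\ \ge\ P^\lin_{A\otimes_\F B}
\end{equation}
over any infinite field, by showing that $C$ is a deformation of $A\otimes_\F B$ \cite[Theorems 2.1 and 2.5]{IMM2}.

Our main result removes the grading, the ground field and the freeness. For partitions $P,Q$ let $P\otimes Q$ be the Jordan type of $J_P\otimes1+1\otimes J_Q$, where $J_P,J_Q$ are nilpotent matrices of types $P,Q$ over the residue field. It depends only on $P$, $Q$ and the residue characteristic. For $P=(p_1,\dots,p_s)$ put $d_k(P)=\sum_i\min(p_i,k)$.

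\begin{utheorem}[Theorem \ref{main} below]
Let $A\to C$ be any local homomorphism of Artinian local rings with infinite residue fields, and let $B$ be its fiber. Then $d_k(P_C)\le d_k(P_A\otimes P_B)$ for all $k$. If $C$ is flat over $A$, this says that in the dominance order
\[P_C\ \ge\ P_A\otimes P_B.\]
When $A$ and $B$ are local $\F$-algebras, the right side equals $P_{A\otimes_\F B}$.
\end{utheorem}

We deduce this from a statement about individual elements and modules, which also contains \eqref{old}. One would like to prove it by extending the deformation theorem of \cite{IMM2} to local algebras. We show that this is impossible for every base that has no grading.

\begin{utheorem}[Theorem \ref{deform} below]
Let $A$ be a local algebra over an algebraically closed field $\F$. Then every local $\F$-algebra $C$ that is free over $A$ is a deformation of $A\otimes_\F(C/\m_AC)$ if and only if $A$ is isomorphic to a graded algebra.
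\end{utheorem}

Two examples of strict inequality in \eqref{old} were given in \cite[Examples 3.4 and 3.9]{IMM2}. We do not have a criterion for equality for arbitrary $A$ and $B$, but we settle two cases. If $A$ and $B$ have SLJT and symmetric unimodal Hilbert functions, and the residue characteristic is zero or large, then equality holds for a flat extension exactly when $H(C)$ is the convolution of $H(A)$ and $H(B)$ (Theorem~\ref{localeq}). In characteristic zero, a graded Gorenstein base gives equality in \eqref{old} for all extensions $A[y]/(f)$ exactly when it is SL (Theorem~\ref{gradedeq}).

Apart from \cite{IMM2}, the closest earlier work is that of T.~Harima and J.~Watanabe. We follow their idea of reducing to the central simple modules of one element \cite{HW1}, which they also used to bound the rank of a pencil of commuting matrices over a field \cite{HW2}. We obtain these modules from P.~Deligne's weight filtration \cite{De}, and we work with lengths throughout.

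\subsection{Jordan type over an Artinian local ring}
All modules are finitely generated, and $\lambda$ denotes length. For an $R$-module $M$ and $x\in\m$ the numbers $\lambda(x^iM/x^{i+1}M)$ are non-increasing. Since $d_k(P)=P_1^\vee+\dots+P_k^\vee$, there is a unique partition $P_{x,M}$ of $\lambda(M)$ with
\[d_k(P_{x,M})=\lambda(M/x^kM)\qquad(k\ge0).\]
Write $P\succeq Q$ if $d_k(P)\le d_k(Q)$ for all $k$. For partitions of the same integer this is the dominance order $P\ge Q$, because conjugation reverses that order.

The next two statements are a version of D.~Rees's theory of general elements (see \cite{Wa}). Over a field, the fact that terms in $\m^2$ do not affect a maximal Jordan type is due to E.~Friedlander, J.~Pevtsova and A.~Suslin \cite[\S1]{FPS}. For variables $T=(T_1,\dots,T_n)$ let $R(T)=R[T]_{\m R[T]}$ and $M(T)=M\otimes_RR(T)$. The ring $R(T)$ is Artinian local, and the functor $M\mapsto M(T)$ is exact and preserves length.

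\begin{lemma}\label{semi}
Let $Q$ be an $R[T]$-module, and let $\gamma$ be the length of $Q\otimes_{R[T]}R(T)$ over $R(T)$. Then $\lambda(Q/(T-r)Q)\ge\gamma$ for all $r\in R^n$. There is a non-zero $g\in\kappa[T]$ such that equality holds whenever $g$ does not vanish at the residue $\bar r\in\kappa^n$.
\end{lemma}
\begin{proof}
Localize at the maximal ideal $(\m,T-r)$. The only minimal prime is generated by $\m$, and modulo this prime $T-r$ is a regular system of parameters. By the associativity formula the multiplicity of $Q$ with respect to $T-r$ is $\gamma$, and this multiplicity is at most the colength \cite[\S14]{Ma}. Now choose $g\ne0$ so that all the modules $(\m^iQ/\m^{i+1}Q)_g$ are free over $\kappa[T]_g$. Their ranks add up to $\gamma$. If $g(\bar r)\ne0$, right exactness gives $\lambda(Q/(T-r)Q)\le\gamma$.
\end{proof}

\begin{proposition}\label{generic}
If $\kappa$ is infinite, there are a partition $P_R$ and a dense open set $U\subset\m/\m^2$ such that $P_x\le P_R$ for all $x\in\m$, with equality when the class of $x$ lies in $U$.
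\end{proposition}
\begin{proof}
Let $x_1,\dots,x_n$ minimally generate $\m$. Apply Lemma~\ref{semi} to $R[T]/(\sum T_ix_i)^k$ for each $k\le\lambda(R)$.
\end{proof}

\begin{corollary}\label{tensor}
For local algebras $A,B$ over an infinite field $\F$ we have $P_{A\otimes_\F B}=P_A\otimes P_B$. If $A$ is graded and generated by $A_1$, then $P_A=P_A^\lin$.\footnote{The second assertion answers a question in the introduction of \cite{IMM1}.}
\end{corollary}
\begin{proof}
The space $\m/\m^2$ of $A\otimes_\F B$ is the direct sum of those of $A$ and $B$. So we can choose $a\in\m_A$ and $b\in\m_B$ such that $a$, $b$ and $a\otimes1+1\otimes b$ all have generic Jordan type. In the second case $A_1$ maps onto $\m_A/\m_A^2$.
\end{proof}

\subsection{Flat extensions}
A \emph{flat extension} is a flat local homomorphism $A\to C$ of Artinian local rings. As $A$ is Artinian, this is the same as asking that $C$ be free over $A$. The residue fields may differ, and lengths of $C$-modules are always taken over $C$. If a $C$-module $M$ is flat over $A$, then a composition series of an $A$-module $N$ shows that
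\begin{equation}\label{length}
\lambda(N\otimes_AM)=\lambda(N)\,\lambda(M/\m_AM).
\end{equation}
We record an elementary upper bound to accompany our lower bound. Its last assertion is \cite[Theorem 2.5]{IMM1} when there is a ground field.

\begin{proposition}\label{upper}
Let $A\to C$ be a flat extension with fiber $B$ and infinite residue fields. Let $\Pi$ be the partition whose parts are the products $H(A)_i\cdot(P_B^\vee)_l$. Then $P_C\le\Pi^\vee$. In particular, taking $A=C$, we have $P_C\le H(C)^\vee$.
\end{proposition}
\begin{proof}
Let $x\in\m_C$ and let $M'\subset M$ be $C$-modules. Applying $x^k$ to the pair $x^lM\cap M'\subset x^lM$ gives $\lambda(x^{k+l}M)\le\lambda(x^kM')+\lambda(x^l(M/M'))$, that is,
\[d_{k+l}(P_{x,M})\ge d_k(P_{x,M'})+d_l(P_{x,M/M'}).\]
By flatness $\m_A^iC/\m_A^{i+1}C\cong B^{H(A)_i}$. Hence $d_k(P_x)\ge\sum_iH(A)_i\,d_{k_i}(P_B)$ whenever $\sum k_i=k$. The largest value of the right side is $\Pi_1+\dots+\Pi_k=d_k(\Pi^\vee)$.
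\end{proof}

\begin{definition}\label{defdef}
Let $C,D$ be local algebras over an algebraically closed field $\F$. We call $C$ a \emph{deformation} of $D$ if there is a finite flat family of algebras $\mathfrak C$ over an irreducible affine curve $Y$ whose fiber is isomorphic to $D$ at one closed point $y_0$, and to $C$ at all the others.
\end{definition}
We ask only for isomorphisms of $\F$-algebras. This is weaker than the conclusion of \cite[Theorem 2.1]{IMM2}, which makes the negative half of Theorem~\ref{deform} stronger.

\section{Jordan type of an extension, and deformation}
We first prove the inequality. We then decide for which bases it comes from a deformation, and finally we study equality.

\subsection{The inequality}
Let $E$ be an $R$-module and $a\in\m$. By \cite[Proposition 1.6.1]{De}, which holds in any abelian category, $E$ has a finite decreasing filtration by submodules $W^i$, $i\in\mathbb Z$, such that $aW^i\subset W^{i+2}$ and $a^i\colon\gr^{-i}E\to\gr^iE$ is bijective for $i\ge0$. This is the \emph{weight filtration} of $a$. Let $z$ be the operator of degree two that $a$ induces on $\gr E$, and let $U_n$ be the kernel of $z^n$ on $\gr^{1-n}E$. The primitive decomposition is an isomorphism of $R[z]$-modules
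\begin{equation}\label{prim}
\gr E\cong\bigoplus_{n\ge1}U_n[z]/(z^n).
\end{equation}

\begin{lemma}\label{weight}
The number of parts of $P_{a,E}$ equal to $n$ is $\lambda(U_n)$.
\end{lemma}
\begin{proof}
The map $z^k\colon\gr^iE\to\gr^{i+2k}E$ is injective for $i\le-k$ and surjective for $i\ge-k$. So $a^kW^{-k}=W^k$, and $a^k$ embeds $E/W^{-k}$ in $E/W^k$. Thus $\lambda(E/a^kE)=\lambda(W^{-k}/W^k)$. By \eqref{prim} this equals $\sum_n\min(n,k)\lambda(U_n)$.
\end{proof}

For two endomorphisms $a,c$ of an $R$-module $E$ and a variable $t$, put
\[\delta_k(E;a,c)=\lambda_{R(t)}\bigl(E(t)/(a+tc)^kE(t)\bigr).\]
If $E'\to E\to E''\to0$ is exact and compatible with both operators, then
\begin{equation}\label{subadd}
\delta_k(E'')\le\delta_k(E)\le\delta_k(E')+\delta_k(E'').
\end{equation}
In the next lemma the two operators may have different degrees. The variable $t$ absorbs the difference, and this takes the place of a grading on the ring.

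\begin{lemma}\label{filter}
Let $F$ be a finite decreasing filtration of $E$ by submodules, with $aF^i\subset F^{i+\alpha}$ and $cF^i\subset F^{i+\beta}$. Let $\bar a,\bar c$ be the induced operators on $\gr E$, of degrees $\alpha$ and $\beta$. Then $\delta_k(E;a,c)\le\delta_k(\gr E;\bar a,\bar c)$.
\end{lemma}
\begin{proof}
The Rees module $\mathcal E=\bigoplus_iF^i(t)s^{-i}\subset E(t)[s,s^{-1}]$ is finitely generated over $R(t)[s]$, and it is stable under $\psi=s^{-\alpha}a+ts^{-\beta}c$. Put $Q=\mathcal E/\psi^k\mathcal E$. Since $\mathcal E/s\mathcal E=(\gr E)(t)$, the length of $Q/sQ$ is $\delta_k(\gr E;\bar a,\bar c)$.

On the other hand, $Q\otimes R(t,s)$ is the cokernel of $(a+ts^{\alpha-\beta}c)^k$ on $E(t,s)$. The substitution $t\mapsto ts^{\alpha-\beta}$, $s\mapsto s$ is an $R$-algebra automorphism of $R(t,s)$, so this cokernel has length $\delta_k(E;a,c)$. Now apply Lemma~\ref{semi} to the ring $R(t)$ and the variable $s$.
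\end{proof}

\begin{lemma}\label{block}
For an $R$-module $V$ and $c\in\m$ we have $\delta_k(V[z]/(z^n);z,c)\le d_k((n)\otimes P_{c,V})$.
\end{lemma}
\begin{proof}
Extend the weight filtration of $c$ on $V$ to $V[z]/(z^n)$, giving $z$ degree zero. By \eqref{prim} the associated graded module is $\bigoplus_qU_q[z,w]/(z^n,w^q)$, where $w$ is induced by $c$. Apply Lemma~\ref{filter} with $(\alpha,\beta)=(0,2)$, and then apply \eqref{subadd} to a composition series of each $U_q$. This bounds the left side by
\[\sum_q\lambda(U_q)\,\delta_k(\kappa[z,w]/(z^n,w^q);z,w)=\sum_q\lambda(U_q)\,d_k((n)\otimes(q)).\]
By Lemma~\ref{weight} this is the right side.
\end{proof}

\begin{theorem}\label{elements}
Let $A\to C$ be a local homomorphism of Artinian local rings. Let $N$ be an $A$-module, let $M$ be a $C$-module, and put $\overline M=M/\m_AM$. Let $a\in\m_A$ and $c\in\m_C$. Then for all $r\in C$ whose residue lies outside a finite set,
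\[P_{a+rc,\,N\otimes_AM}\ \succeq\ P_{a,N}\otimes P_{c,\overline M}.\]
If $M$ is flat over $A$, this is an inequality in the dominance order.
\end{theorem}
\begin{proof}
Let $W$ be the weight filtration of $a$ on $N$, with primitive parts $U_n$. Filter $E=N\otimes_AM$ by the images of the modules $W^i\otimes_AM$. These are $C$-submodules, so Lemma~\ref{filter} applies with $(\alpha,\beta)=(2,0)$. There is a surjection of $C[z]$-modules
\[\bigoplus_n(U_n\otimes_AM)[z]/(z^n)=(\gr N)\otimes_AM\longrightarrow\gr E.\]
Tensoring a composition series of $U_n$ with $M$ builds $U_n\otimes_AM$ from $\lambda(U_n)$ copies of $\overline M$ by right exact sequences. So \eqref{subadd} and Lemmas~\ref{block} and~\ref{weight} give
\[\delta_k(E;a,c)\le\sum_n\lambda(U_n)\,\delta_k(\overline M[z]/(z^n);z,c)\le d_k(P_{a,N}\otimes P_{c,\overline M}).\]
By Lemma~\ref{semi}, the left side equals $d_k(P_{a+rc,E})$ when $\bar r$ avoids a finite set. Only $k\le\lambda(E)$ need be considered, so one finite set serves for all $k$. In the flat case the two partitions have the same size by \eqref{length}.
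\end{proof}

\begin{theorem}\label{main}
Let $A\to C$ be a local homomorphism of Artinian local rings with infinite residue fields and with fiber $B$. Then $P_C\succeq P_A\otimes P_B$. If $C$ is flat over $A$, then $P_C\ge P_A\otimes P_B$. For a flat extension of local $\F$-algebras we have $P_C\ge P_{A\otimes_\F B}$.
\end{theorem}
\begin{proof}
Take $N=A$ and $M=C$ in Theorem~\ref{elements}. Choose $a$ of generic Jordan type in $A$, and let $c$ lift an element of generic Jordan type in $B$. For suitable $r$ we get $P_C\ge P_{a+rc}\succeq P_A\otimes P_B$. The last assertion follows from Corollary~\ref{tensor}.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item In the graded case, take $a$ and $c$ of degree one and $r\in\F$ in Theorem~\ref{elements}. This recovers \eqref{old}.
\item The non-flat case gives a statement in every dimension. Let $A\to C$ be a flat local map of Noetherian local rings with infinite residue fields and fiber $B$. Let $\mathfrak q\subset A$ and $\mathfrak q'\subset B$ be parameter ideals. Then $\mathfrak q$ and lifts of the parameters of $\mathfrak q'$ generate a parameter ideal $\mathfrak Q\subset C$. The map $A/\mathfrak q\to C/\mathfrak Q$ need not be flat, but still $P_{C/\mathfrak Q}\succeq P_{A/\mathfrak q}\otimes P_{B/\mathfrak q'}$.
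\end{enumerate}
\end{remarks}

\subsection{Deformation of the tensor product}
In this subsection $\F$ is algebraically closed, of any characteristic. Write a local $\F$-algebra as $A=\F[x_1,\dots,x_n]/I$ with $(x)^{j+1}\subset I\subset(x)^2$. Fix an integer $N\ge\max(n,j)+3$ that is non-zero in $\F$, and put
\[g=u^N+v^N,\qquad h_i=u^{i+1}v^{N-i-1},\qquad \tilde g=g+\sum_{i=1}^nx_ih_i,\]
\begin{equation}\label{test}
C_A=A[u,v]\big/\bigl((\tilde g)+(u,v)^{N+1}\bigr).
\end{equation}
In the free $A$-module $A[u,v]/(u,v)^{N+1}$ the ideal generated by $\tilde g$ is the direct summand $A\tilde g$. So $C_A$ is free over $A$, with fiber $B_A=\F[u,v]/((g)+(u,v)^{N+1})$.

\begin{theorem}\label{deform}
The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is isomorphic to a graded algebra.
\item For every flat extension $A\to C$ of local $\F$-algebras, with fiber $B$, the algebra $C$ is a deformation of $A\otimes_\F B$.
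\item $C_A$ is a deformation of $A\otimes_\F B_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is the argument of \cite[Remark 2.2]{IMM2}, which needs a grading only on $A$. Filter $C$ by the ideals $A_{\ge i}C$. By flatness the associated graded algebra is $A\otimes_\F B$, and the Rees algebra is the required family over $\mathbb A^1$. Clearly (ii) implies (iii).

Assume (iii) and $A\ne\F$, and write $C=C_A$ and $D=A\otimes_\F B_A$. We will show that the automorphisms of $A$ can shrink the coefficients $x_i$ of $\tilde g$ to zero, and that this forces a grading.

Let $S=\F[x,u,v]/(x,u,v)^L$ with $L>\dim C$. Let $\n$ be its maximal ideal and $G$ its automorphism group. Then $C=S/I_C$ and $D=S/I_D$, where
\[I_C=(I,\tilde g)+(u,v)^{N+1},\qquad I_D=(I,g)+(u,v)^{N+1}.\]
Write $J^*$ for the ideal of lowest degree forms of an ideal $J$. Both $I_C^*$ and $I_D^*$ contain $(I^*,g)+(u,v)^{N+1}$. This ideal has colength $\dim A\cdot\dim B_A$, so all three are equal. The ideal $I^*$ is generated in degrees at most $j+1\le N-2$. Cancelling lowest degree forms one at a time therefore gives
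\begin{equation}\label{standard}
I_C\cap\n^N\subset I\n^2+(u,v)^{N+1}+\tilde g\,\n+\F\tilde g.
\end{equation}
Let $X$ be the variety of ideals $J\subset S$ with $\dim(J\cap\n^i)=\dim(I_D\cap\n^i)$ for all $i$. It is locally closed in a Grassmannian, it is $G$-stable, and it contains $I_C$ and $I_D$. Let $G'\subset G$ be the stabilizer of
\[J_0=I_C+\n^{N+1}=I_D+\n^{N+1}=(I,g)+\n^{N+1}.\]

\smallskip\noindent\emph{Step 1: $I_D$ lies in the closure of $G'I_C$.}
Take a family $\mathfrak C$ as in Definition~\ref{defdef}. Its fibers are local, so the finite map $(\Spec\mathfrak C)_{\rm red}\to Y$ is bijective. After base change along this map, the family has a section. Lift $x_i,u,v\in D$ to the ideal of the section. Near $y_0$ the lifts define surjections $S\to\mathfrak C_y$, and their kernels form a curve in the Grassmannian passing through $I_D$. Since $I_C\subset\n^2$, any two surjections $S\to C$ differ by an element of $G$. Hence $I_D\in\overline{GI_C}$.

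The map $\pi(J)=J+\n^{N+1}$ is a $G$-equivariant morphism from $X$ to a Grassmannian. The action map $G\times\pi^{-1}(J_0)\to\pi^{-1}(GJ_0)$ is a base change of the flat orbit map $G\to GJ_0$, so it is open. If $O$ is an open neighborhood of $I_D$ in $\pi^{-1}(J_0)$, then $GO$ is open in $\pi^{-1}(GJ_0)$, and so it meets $GI_C$. Thus $\phi I_C\in O$ for some $\phi\in G$. Applying $\pi$ shows that $\phi\in G'$.

\smallskip\noindent\emph{Step 2: the linear part of an element $\phi\in G'$.}
The linear part $\phi_1$ preserves $J_0^*=(I^*,g)+\n^{N+1}$. A linear form $w$ satisfies $w^{j+1}\in J_0^*$ exactly when it lies in $V=\langle x_1,\dots,x_n\rangle$, as one sees by reducing modulo $(x)$. So $\phi_1$ restricts to some $\alpha\in\mathrm{GL}(V)$. The substitution $x_i\mapsto\phi(x_i)|_{u=v=0}$ maps $I$ into $I+(x)^{N+1}=I$. It is therefore an automorphism of $A$, and it induces $\alpha$ on $V=\m_A/\m_A^2$.

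Write $\phi_1u=\beta u+\xi$ and $\phi_1v=\beta v+\eta$, with $\beta\in\mathrm{GL}(\langle u,v\rangle)$ and $\xi,\eta\in V$. Modulo $(x)^2$, the form
\[\phi_1g\equiv\beta g+N\bigl(\xi(\beta u)^{N-1}+\eta(\beta v)^{N-1}\bigr)\]
must be a multiple of $g$. Hence $\xi=\eta=0$, and $\beta g=\mu g$ for some $\mu\in\F^*$. In particular $\beta$ preserves the ideal $(u^{N-1},v^{N-1})$ of partial derivatives of $g$. So $\beta$ acts on
\[T=\bigl(\F[u,v]/(u^{N-1},v^{N-1})\bigr)_N,\]
a space in which $h_1,\dots,h_n$ are linearly independent. The operator $\mu^{-1}\beta$ on $T$ depends only on the class of $\beta$ in $\mathrm{PGL}_2$. This class permutes the $N\ge3$ distinct roots of $g$. Thus \emph{$\mu^{-1}\beta$ takes only finitely many values on $T$ as $\phi$ ranges over $G'$}.

\smallskip\noindent\emph{Step 3: the image of $\Aut(A)$ in $\End(V)$ has $0$ in its closure.}
For $F\in S$ let $\sigma(F)$ be the coefficient of $u^N$. Let $\tau(F)\in V\otimes T$ be the class of the part of $F$ that has degree one in $x$ and degree $N$ in $u,v$. Both $\sigma$ and $\tau$ vanish on
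\[\mathfrak b=(x)^2+(u,v)^{N+1}+g\,\n+\n^{N+2}.\]
Let $\phi\in G'$. We have $\phi(I)\subset J_0\subset(x)^2+\n^N$. Together with Step 2, this shows that $\phi$ maps the first three summands of \eqref{standard} into $\mathfrak b$. If $q_1,q_2$ are the quadratic parts of $\phi(u),\phi(v)$, then modulo $\n^{N+2}$
\[\phi(\tilde g)\equiv\mu g+N\bigl(q_1(\beta u)^{N-1}+q_2(\beta v)^{N-1}\bigr)+\sum_i\alpha(x_i)\beta(h_i).\]
The middle term is killed by $\sigma$ and $\tau$. So every $F\in\phi I_C\cap\n^N$ satisfies
\begin{equation}\label{theta}
\tau(F)=\sigma(F)\,\theta(\phi),\qquad\text{where }\ \theta(\phi)=\sum_i\alpha(x_i)\otimes\mu^{-1}\beta(h_i).
\end{equation}

The spaces $J\cap\n^N$ form a vector bundle on $X$. Choose a local section $J\mapsto F_J$ with value $g$ at $I_D$. Then $J\mapsto\tau(F_J)/\sigma(F_J)$ is regular near $I_D$ and vanishes at $I_D$. By \eqref{theta} and Step 1, $0$ lies in the closure of $\theta(G')$. So $0$ lies in the closure of the part of $\theta(G')$ on which $\mu^{-1}\beta$ takes one of its finitely many values. For that value, $\theta(\phi)$ is an injective linear function of $\alpha\in\End(V)$. Hence $0$ lies in the closure of the set of the $\alpha$, all of which come from $\Aut(A)$.

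\smallskip\noindent\emph{Step 4: construction of the grading.}
This step is a variant of the Hilbert--Mumford criterion. Let $\Gamma$ be the identity component of the linear algebraic group $\Aut(A)$. It has finite index, so its image in $\End(V)$ also has $0$ in its closure. Let $\mathbb T\subset\Gamma$ be a maximal torus, with weights $\chi_1,\dots,\chi_n$ on $V$, and let $Z\subset\F^n$ be the closure of $(\chi_1,\dots,\chi_n)(\mathbb T)$.

The semisimple part of any element of $\Gamma$ is conjugate to an element of $\mathbb T$ \cite[\S11]{Bo}. The map that sends $n$ roots to their monic polynomial is finite, hence closed. So the image of $Z$ under this map is a closed set containing the characteristic polynomials on $V$ of all elements of $\Gamma$. It therefore contains that of the zero matrix, and $0\in Z$.

It follows that there is no relation $\sum m_i\chi_i=0$ with integers $m_i\ge0$ not all zero, since the corresponding monomial would equal $1$ on $Z$. Thus the convex hull of the $\chi_i$ misses the origin, and some one-parameter subgroup of $\mathbb T$ pairs positively with every $\chi_i$. It defines a grading of $A$ in which $\m_A$ is generated in positive degrees. This proves (i).
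\end{proof}

\subsection{The case of equality}
We begin with a local form of the theorem of T.~Harima and J.~Watanabe, together with a converse. Let $j_R$ be the largest $i$ with $\m_R^i\ne0$. Condition (ii) below is the numerical form of B.~Herzog's tangential flatness \cite{He}. For matrices over a field, the Claim in the proof is essentially a result of G.~McNinch \cite{Mc}.

\begin{theorem}\label{localeq}
Let $A\to C$ be a flat extension with fiber $B$. Assume that the residue fields are infinite, of characteristic zero or greater than $j=j_A+j_B$. Assume that $A$ and $B$ have SLJT and symmetric unimodal Hilbert functions, and put $h_i=\sum_lH(A)_lH(B)_{i-l}$. Then the following are equivalent:
\[\text{\rm(i) }\ P_C=P_A\otimes P_B,\qquad\qquad\text{\rm(ii) }\ H(C)=h.\]
When they hold, $C$ has SLJT.
\end{theorem}
\begin{proof}
In characteristic zero or at least $m+n-1$, the Clebsch--Gordan formula states that $(m)\otimes(n)=(m+n-1,m+n-3,\dots,|m-n|+1)$. It shows that $h$ is symmetric and unimodal, and that $P_A\otimes P_B=h^\vee$. By Theorem~\ref{main} and Proposition~\ref{upper} we have $h^\vee\le P_C\le H(C)^\vee$. So (ii) implies both (i) and SLJT.

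Assume (i). Let $x\in\m_C$ have Jordan type $P_C=h^\vee$, with weight filtration $W$ and primitive parts $U_n$ on $C$.

\smallskip\noindent{\bf Claim.} $\m_CW^i\subset W^{i+1}$ for all $i$.

\smallskip\noindent Let $y\in\m_C$. By Lemmas~\ref{semi}, \ref{filter} and \ref{block},
\[d_k(P_C)\le\delta_k(C;x,y)\le\sum_nd_k((n)\otimes P_{y,U_n})\le\sum_n\min(n,k)\lambda(U_n)=d_k(P_C).\]
The third inequality holds term by term, because $(n)\otimes P_{y,U_n}$ is the type of an iterated extension of $\lambda(U_n)$ blocks of size $n$. So equality holds in each term. Taking $k=n$, we see that $(n)\otimes P_{y,U_n}$ has no part larger than $n$. But for $n\le j$ and $q\ge2$, the element $(z+w)^n=nz^{n-1}w+\cdots$ is non-zero in $\kappa[z,w]/(z^n,w^q)$. Hence $yU_n=0$ for $n\le j$. The only other non-zero $U_n$ is $U_{j+1}$, which has length $h_0=1$, so $y$ kills it too. The Claim now follows from \eqref{prim}.

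Since $h$ is symmetric and unimodal, Lemma~\ref{weight} and \eqref{prim} show that $\gr^{2i-j}C$ has length $h_i$ and that the other graded pieces vanish. By the Claim $\m_C^i\subset W^{2i-j}$, and so
\[\lambda(C/\m_C^i)\ge h_0+\dots+h_{i-1}.\]
For $l<i$, the module $(\m_A^lC+\m_C^i)/(\m_A^{l+1}C+\m_C^i)$ is generated by $H(A)_l$ elements and is killed by $\m_AC+\m_C^{i-l}$. Hence
\[\lambda(C/\m_C^i)\le\sum_{l<i}H(A)_l\,\lambda(B/\m_B^{i-l})=h_0+\dots+h_{i-1}.\]
The two inequalities give (ii).
\end{proof}

We now return to the graded setting of \cite{IMM2}.

\begin{theorem}\label{gradedeq}
Let $A$ be a graded Gorenstein algebra over a field of characteristic zero, with top degree $j\ge1$, and let $n\ge j$. The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is SL.
\item $P^\lin_C=P^\lin_{A\otimes_\F B}$ for every graded free extension $C$ of $A$ whose fiber $B$ is SL with symmetric Hilbert function.
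\item The same equality holds for every $C=A[y]/(f)$, where $\deg y=1$ and $f$ is monic in $y$ and homogeneous of degree $n$, with fiber $B=\F[y]/(y^n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, then both algebras in (ii) are SL by \cite[Theorem 6.1]{HW1}, and they have the same Hilbert function. So (i)$\Rightarrow$(ii)$\Rightarrow$(iii). We assume that $A$ is not SL and contradict (iii).

We describe $f$ by its Segre class, as for a projective bundle (see \cite[\S3]{LS}). Fix a non-zero linear form $\int\colon A\to\F$ that vanishes in degrees less than $j$. For $s=\sum s_r\in1+\m_A$ write $s^{-1}=\sum c_r$, with $s_r,c_r\in A_r$, and put
\[C_s=A[y]\Big/\Bigl(\sum_rc_ry^{n-r}\Bigr).\]
This algebra is Gorenstein of top degree $e=j+n-1$. Its duality is given by applying $\int$ to the coefficient of $y^{n-1}$ in the basis $1,\dots,y^{n-1}$. For $y^{n-1+r}$ that coefficient is $s_r$, by induction on $r$. If $2i\le e$, then $i<n$, and setting $y=1$ identifies $(C_s)_i$ with $A_{\le i}$. The kernel of $y^{e-2i}\colon(C_s)_i\to(C_s)_{e-i}$ then becomes the radical of the form
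\begin{equation}\label{form}
\langle p,q\rangle_s=\int spq\qquad\text{on }A_{\le i}.
\end{equation}

Let $\ell\in A_1$ be general, and from now on let $s=(1-\ell)^{-n}=\sum\eta_r\ell^r$, where $\eta_r=\binom{n+r-1}r$. Then $C_s=A[y]/(y-\ell)^n$, and $y$ has Jordan type $P_\ell\otimes(n)=P^\lin_{A\otimes_\F B}$. Let $b<j/2$ be the least degree in which $K=\ker(\ell^{j-2b}\colon A_b\to A_{j-b})$ is non-zero. Choose $\xi\in K$ and $w\in A_{j-b}$ with $\int w\xi=1$.

We will show that for general $\epsilon\in\F$, the form $\langle\ ,\ \rangle_{s+\epsilon w}$ has larger rank on $A_{\le b}$ than $\langle\ ,\ \rangle_s$. This suffices. Indeed, by semicontinuity no power of $y$ has smaller rank in any degree on $C_{s+\epsilon w}$ than on $C_s$. One of these ranks is larger, so $P^\lin_{C_{s+\epsilon w}}>P^\lin_{A\otimes_\F B}$.

If $b=0$, the rank rises from $0$ to $1$. Let $b>0$, and put $V_i=\ker(\ell^{j-2i+1}|_{A_i})$ for $i\le b$. By the minimality of $b$,
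\[A_{\le b}=\bigoplus_{i=0}^b\ \bigoplus_{u=0}^{b-i}\ell^uV_i,\]
and $\ell^u$ is injective on $V_i$ in this range. For $p\in V_i$ and $q\in V_{i'}$ we have
\[\langle\ell^up,\ell^vq\rangle_s=\eta_{j-i-i'-u-v}\int\ell^{j-i-i'}pq.\]
The integral vanishes if $i\ne i'$. As a form on $V_i$, it is non-degenerate for $i<b$ and has radical $K$ for $i=b$. In particular $K$ lies in the radical of $\langle\ ,\ \rangle_s$ on $A_{\le b}$.

Restrict to $A^+=A_1\oplus\dots\oplus A_b$. There $\langle\ ,\ \rangle_s$ is the orthogonal sum of the above forms on the $V_i$, each tensored with a Hankel matrix $(\eta_{m-u-v})_{0\le u,v\le d}$. Here $(m,d)=(j-2i,b-i)$ for $i\ge1$, and $(m,d)=(j-2,b-1)$ for $i=0$. By the Jacobi--Trudi formula, the determinant of this matrix is, up to sign, the value at $(1,\dots,1)\in\F^n$ of the Schur polynomial of the rectangle $((m-d)^{d+1})$. It is non-zero because $d+1\le n$. So the form is non-degenerate on a complement $L$ of $K$ in $A^+$, and its rank on $A_{\le b}=\F\oplus L\oplus K$ is at most $\dim L+1$.

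For the form $\langle\ ,\ \rangle_{s+\epsilon w}$, the vector $\xi$ is still orthogonal to $A^+$, since $w\xi\in A_j$. It pairs with $1$ to give $\epsilon$. So the determinant of this form on $\F\xi\oplus\F\oplus L$ is $-\epsilon^2$ times its determinant on $L$, which is non-zero for general $\epsilon$. The rank is then at least $\dim L+2$.
\end{proof}

\section{Examples}
\subsection{Extensions of local algebras}
\begin{example}[A free extension that is not a deformation of the tensor product]
Let $\F=\mathbb C$. Take the well-known non-quasihomogeneous polynomial $f=x^5+y^5+x^2y^2$, and put $A=\F[x,y]/((f_x,f_y)+(x,y)^6)$. Consider the linear form with values $5,-2,-2$ on $x^2y^2,x^5,y^5$, and value zero on all other monomials. It kills the defining ideal and takes the value $1$ on $f$. So $f$ is a non-zero element of $\m_A$. By the chain rule, every derivation of $A$ kills $f$. The Euler derivation of a grading would be injective on $\m_A$, so $A$ is not isomorphic to a graded algebra. By Theorem~\ref{deform}, the free extension
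\[C=A[u,v]\big/\bigl((u^8+v^8+xu^2v^6+yu^3v^5)+(u,v)^9\bigr)\]
is not a deformation of $A\otimes_\F B$. Nevertheless $P_C\ge P_{A\otimes_\F B}$ by Theorem~\ref{main}.
\end{example}

\begin{example}[Both bounds are attained]
The tensor product attains the bound of Theorem~\ref{main}. For the upper bound, let $a\in\m_A$ have Jordan type $H(A)^\vee$, and let $C=A[y]/(y^n-a)$. For $0\le r<n$ we have $y^{nq+r}C/y^{nq+r+1}C\cong a^qA/a^{q+1}A$. So $P_y^\vee$ consists of the values of $H(A)$, each repeated $n$ times. This is the partition $\Pi$ of Proposition~\ref{upper}.
\end{example}

\begin{example}[$A$ and $B$ are SL, but $C$ does not have SLJT]
In characteristic zero, let $A=\F[x,y]/(x^2,y^3)$ and $C=A[z]/(z^3-xy)$, so that $B=\F[z]/(z^3)$. The ideal of lowest degree forms of the relations of $C$ contains $x^2,xy,y^3,xz^3,y^2z^3,z^6$. These monomials generate an ideal of colength $18=\dim C$. Hence $H(C)=(1,3,4,4,3,2,1)$, while $h=(1,3,5,5,3,1)$. So $P_C>P_A\otimes P_B$ by Theorem~\ref{localeq}.

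An element $\ell$ of Jordan type $H(C)^\vee=(7,5,4,2)$ would have $\dim\ell^3C=7$. But $x\m_C^3\subset\m_C^5$, so $\ell^3C\subset\langle\ell^3,\ell^3y,\ell^3z\rangle+\m_C^5$, which has dimension at most $6$. Thus the last assertion of Theorem~\ref{localeq} fails without conditions (i) and (ii).
\end{example}

\begin{example}[Finite residue fields]
Let $A=\mathbb F_2[x]/(x^3)$ and $C=A[y]/(x^2+xy+y^2)$, with fiber $\mathbb F_2[y]/(y^2)$. In characteristic two $(3)\otimes(2)=(4,2)$. But $x^3=y^3=(x+y)^3=0$ in $C$ and $\m_C^4=0$, so every element of $\m_C$ has cube zero. No element of $\m_C$ reaches the bound, so the residue field must be allowed to grow, as it is in Theorem~\ref{main}.
\end{example}

\subsection{A graded extension of the Perazzo algebra}
\begin{example}[$C$ is SL, but $A$ is not]
In characteristic zero, let $A$ be the standard graded Gorenstein algebra with Macaulay dual generator $X_1U^{[2]}+X_2UV+X_3V^{[2]}$. It has $H(A)=(1,5,5,1)$ and $P^\lin_A=(4,2^3,1^2)$ \cite[Example 3.9]{IMM2}. In the proof of Theorem~\ref{gradedeq} take $n=j=3$. Then $b=1$ and $\dim K=1$.

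For general $s\in1+\m_A$, the form \eqref{form} is non-degenerate for $i=0,1,2$. For $i=0$ this says that $s_3\ne0$. For $i=1$ it was shown in that proof, since $\dim L+2=6$. For $i=2$ the radical is $A_{\le2}\cap\F s^{-1}$, which vanishes when $c_3\ne0$. Hence $C=C_s$ is SL, and
\[P_C=(6,4^5,2^5)\ >\ (6,4^4,3^2,2^4)=P_{A\otimes_\F B}.\]
All three algebras are standard graded, as in J.~Watanabe's question \cite[Question 3.6]{IMM2}. In the answer given there the fiber fails to be SL, and here the base does.
\end{example}

\begin{thebibliography}{IMM2}
\bibitem[Bo]{Bo} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.
\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem[FPS]{FPS} E.~Friedlander, J.~Pevtsova and A.~Suslin, \emph{Generic and maximal Jordan types}, Invent. Math. 168 (2007), 485--522.
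\bibitem[HW1]{HW1} T.~Harima and J.~Watanabe, \emph{The strong Lefschetz property for Artinian algebras with non-standard grading}, J. Algebra 311 (2007), 511--537.
\bibitem[HW2]{HW2} T.~Harima and J.~Watanabe, \emph{The commutator algebra of a nilpotent matrix and an application to the theory of commutative Artinian algebras}, J. Algebra 319 (2008), 2545--2570.
\bibitem[He]{He} B.~Herzog, \emph{Kodaira--Spencer Maps in Local Algebra}, Lecture Notes in Math. 1597, Springer, 1994.
\bibitem[IMM1]{IMM1} A.~Iarrobino, P.~Macias Marques and C.~McDaniel, \emph{Artinian algebras and Jordan type}, J. Commut. Algebra 14 (2022), 365--414; arXiv:1802.07383.
\bibitem[IMM2]{IMM2} A.~Iarrobino, P.~Macias Marques and C.~McDaniel, \emph{Free extensions and Jordan type}, J. Algebra 549 (2020), 346--364; arXiv:1806.02767.
\bibitem[LS]{LS} M.~Larson and A.~Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.
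\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.
\bibitem[Mc]{Mc} G.~McNinch, \emph{On the centralizer of the sum of commuting nilpotent elements}, J. Pure Appl. Algebra 206 (2006), 123--140.
\bibitem[Wa]{Wa} J.~Watanabe, \emph{$\m$-full ideals}, Nagoya Math. J. 106 (1987), 101--111.
\end{thebibliography}
\end{document}
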